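\documentclass[12pt]{amsart}
\usepackage{amsmath,amscd,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{bigcor}[bigthm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{hypo}[thm]{Hypothesis}
\newtheorem*{out}{Outline}

\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\tfib}{tfib}
\newcommand{\sP}{\mathsf P}
\newcommand{\sT}{\mathsf T}
\newcommand{\sD}{\mathsf D}
\newcommand{\sS}{\mathsf S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\fS}{\mathfrak S}
\newcommand{\bM}{\mathbf M}
\newcommand{\rs}{\widetilde\Sigma^\infty}

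\begin{document}
\title[Multi-relative intersection problems]{Multi-relative intersection problems: optimal ranges and higher obstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q_1,\dots,Q_j\subset N$ be disjoint submanifolds of codimensions $r_i+2$, and put $\Sigma=\sum r_i$. Suppose that a map $P^p\to N$ has been coherently deformed away from every proper subfamily of the $Q_i$. Klein and Williams found a bordism obstruction to deforming it away from all of them, complete for $p\le 1+\min r_i+\Sigma$. We assemble from relative normal bordism an obstruction that is complete for $p\le 1+2\Sigma$. It begins a sequence whose first $k$ terms are complete for $p\le 1+(k+1)\Sigma$, so every dimension is covered once a single $Q_i$ has codimension at least three. For all codimensions, we show that these ranges are optimal among obstruction theories with values in twisted cohomology groups determined by the problem.
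\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Intersection problems}
Hatcher and Quinn \cite{HQ} used normal bordism to decide, in a metastable range, whether one submanifold can be moved away from another. Klein and Williams recast this homotopy theoretically in \cite{KW1}, and in \cite{KW3} they treated several submanifolds at once. The purpose of this paper is to enlarge the range of their theorem as far as it will go.

Let $N$ be a compact connected smooth $n$-manifold and $P$ a closed $p$-manifold. Let $Q_1,\dots,Q_j$ be pairwise disjoint closed submanifolds of the interior of $N$, with dimensions $q_i$ and normal bundles $\nu_i$. Put $J=\{1,\dots,j\}$, and for $S\subset J$ let $Q_S=\bigcup_{i\in S}Q_i$. Write
\[
r_i=n-q_i-2,\qquad \mu=\min_i r_i,\qquad \Sigma_S=\sum_{i\in S}r_i,\qquad \Sigma=\Sigma_J .
\]

\begin{hypo}
As in \cite{KW3}, we assume $r_i\ge0$ for all $i$. (The proofs of Theorems \ref{A}, \ref{B} and \ref{C} also allow $r_i=-1$.)
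\end{hypo}

Give $\Delta^{j-1}$ barycentric coordinates $w=(w_1,\dots,w_j)$. A \emph{multi-relative intersection problem} is a map $f\colon P\times\Delta^{j-1}\to N$ such that $f(z,w)\notin Q_i$ whenever $w_i=0$. By adjunction it is a map
\[
f\colon P\to H:=\holim_{S\subsetneq J}\,(N\setminus Q_S).
\]
A \emph{solution} is a homotopy lift of $f$ through $N\setminus Q_J\to H$. The main theorem of \cite{KW3} provides a bordism class $\chi(f)$ that vanishes if there is a solution, and proves the converse when
\begin{equation}\label{eq:KW}
p\le 1+\mu+\Sigma .
\end{equation}

We shall need relative versions of the bordism group used there. Let $s=(s_1,\dots,s_j)$ be a nonzero vector of nonnegative integers. Whenever $s$ is given, we write
\[
T=\{i: s_i>0\},\qquad t=|T|,\qquad m=\sum_i s_i,\qquad \fS_s=\prod_i\fS_{s_i}\subset\fS_m ,
\]
where $\fS_m$ is the symmetric group. Choose $w\in\Delta^{j-1}$ with $w_l=0$ for $l\notin T$; this is a contractible choice. A point of the space $E_s$ consists of a point $z\in P$ and, for each $i$, an ordered $s_i$-tuple of paths in $N$ from $f(z,w)$ to $Q_i$. Let
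\[
E'_s\subset E_s
\]
be the open subspace where, for at least one $l\notin T$, all $m$ paths avoid $Q_l$. Let $\xi_s$ be the sum of the normal bundles at the $m$ endpoints, minus the tangent bundle $\tau_P$. The relative Thom spectrum $(E_s,E_s')^{\xi_s}$ has as its homotopy groups the relative normal bordism groups $\Omega_*(E_s,E'_s;\xi_s)$. The indexing is that of \cite{KW3}, so $\Omega_a$ is made from manifolds of dimension $a-\operatorname{rank}\xi_s$.

Denote the $a$-fold suspension of a spectrum $Z$ by $Z[a]$. Let $\partial_m$ be the $m$-th derivative of the identity functor of based spaces, and put $W_m=(\partial_m\wedge(S^{-1})^{\wedge m})[1]$. This is a wedge of $(m-1)!$ spheres of dimension $2-2m$, equipped with an action of $\fS_m$. Define
\[
M_s=\bigl(W_m\wedge_{h\fS_s}(E_s,E_s')^{\xi_s}\bigr)[t-j].
\]
If $s$ is the indicator vector of $T$, we use $T$ as the subscript. Then $\fS_s$ is trivial and
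\[
\pi_0M_T\cong\bigoplus_{(t-1)!}\Omega_{j+t-2}(E_T,E'_T;\xi_T).
\]
For $T=J$ the subspace $E'_J$ is empty, and this is the group containing $\chi(f)$.

\begin{bigthm}\label{A}
The spectra $M_T$, $\emptyset\ne T\subset J$, form a diagram, covariant in $T$. Let $\bM$ be its homotopy limit. There is a class
\[
\hat\chi(f)\in\pi_0\bM
\]
which is zero if $f$ has a solution. If
\[
p\le 1+2\Sigma
\]
and $\hat\chi(f)=0$, then $f$ has a solution.
\end{bigthm}

The map $M_T\to M_{T\cup i}$ records where the paths cross $Q_i$; see Proposition \ref{prop:cross}.

\begin{rem}
The range is larger than \eqref{eq:KW} whenever $j\ge2$ and $\Sigma>0$. If every $r_i$ equals $r$, the bound $1+(j+1)r$ becomes $1+2jr$. If some $Q_i$ has codimension two, then \eqref{eq:KW} reads $p\le1+\Sigma$, where every problem is solvable by the higher Blakers--Massey theorem. Theorem \ref{A} goes $\Sigma$ dimensions further.
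\end{rem}

\begin{ex}
For $j=2$ there is an exact sequence
\[
\Omega_3(E_J;\xi_J)\to\pi_0\bM\to\bigoplus_{i=1,2}\Omega_1(E_i,E_i';\xi_i)\to\Omega_2(E_J;\xi_J).
\]
Here and below the subscript $i$ stands for $\{i\}$.
\end{ex}

\begin{rem}
It is formal that \emph{some} stable class is complete for $p\le1+2\Sigma$: one can use the Euler class \cite{KW1} of the $(1+\Sigma)$-connected map $N\setminus Q_J\to H$. A similar observation is made in \cite[\S7]{KW3}. But that class has coefficients in the suspension spectrum of the unknown fiber of this map. The point of Theorem \ref{A} is that bordism of path spaces can be used instead, throughout the range.
\end{rem}

\subsection{The intersection manifold}
Part of the gain comes from a very simple invariant. Fix $i\in J$, and make $f$ smooth and transverse to $Q_i$ on each face. Then
\[
V_i=f^{-1}(Q_i)\subset P\times\Delta^{j-1}
\]
is a compact manifold with corners. Let $\gamma_{z,w}$ be the image under $f(z,-)$ of the segment from the $i$-th vertex to $w$. These paths define a map $V_i\to E_i$, under which $\xi_i$ pulls back to the stable normal bundle. At a boundary point of $V_i$ we have $w_l=0$ for some $l\ne i$, and then $\gamma_{z,w}$ avoids $Q_l$. So we obtain a class
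\[
\chi_i(f)=[V_i,\partial V_i]\in\Omega_{j-1}(E_i,E_i';\xi_i)=\pi_0M_i .
\]

\begin{bigthm}\label{B}
The class $\chi_i(f)$ is zero if and only if $\hat\chi(f)$ maps to zero in $\pi_0M_i$. If $p\le1+r_i+\Sigma$, then $f$ has a solution if and only if $\chi_i(f)=0$.
\end{bigthm}

Since $i$ is ours to choose, the bordism class of one transverse intersection already replaces the minimum in \eqref{eq:KW} by a maximum. The case $j=1$ is in \cite{KW1}.

\subsection{The solution space}
Let $\cL(f)$ be the space of solutions. We say that a spectrum is \emph{built from} a finite family of spectra if it has a finite filtration whose quotients are the members of the family, each occurring once.

\begin{bigthm}\label{C}
Fix a nonempty set $I\subset J$. The space $\cL(f)$ maps to a tower $\cdots\to\cL_2\to\cL_1\to\cL_0=\ast$ with the following properties for $k\ge1$.
\begin{enumerate}
\item The map $\cL(f)\to\cL_k$ is $(1-p+\Sigma+k\Sigma_I)$-connected.
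\item There is a homotopy fiber sequence
\[
\cL_k\to\cL_{k-1}\to\Omega^\infty\bM_k ,
\]
where $\bM_k$ is built from the $M_s[1-t]$ with $T\subset I$ and $\max s_i=k$. For $I=J$ we have $\bM_1=\bM$.
\item For $g\in\cL_{k-1}$, the space of lifts of $g$ to $\cL_{2k-1}$ is the space of null-homotopies of a point of $\Omega^\infty\bM(g)$. The spectrum $\bM(g)$ is built from the $M_s[1-t]$ with $T\subset I$ and $k\le\max s_i\le 2k-1$.
\end{enumerate}
\end{bigthm}

Take $I=J$. By (2), the problem is decided by $k$ successive obstructions when $p\le1+(k+1)\Sigma$, and they lie in groups that depend only on $f$. By (3), if the groups may depend on earlier choices, then $k$ obstructions suffice for $p\le1+2^k\Sigma$. Thus every $p$ is covered, provided that one of the $Q_i$ has codimension at least three. Taking $I=\{i\}$ for such an $i$ gives a slower sequence, in which each $\bM_k$ is a single $M_s$.

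Theorem \ref{C} also shows that a choice of solution determines a $(1-p+2\Sigma)$-connected map $\cL(f)\to\Omega^{\infty+1}\bM$. The approximation in \cite[Theorem C]{KW3} is $(1-p+\mu+\Sigma)$-connected.

\subsection{Optimality}
Let $e$ be a section of $\Omega^\infty\cE$, where $\cE$ is a fiberwise spectrum over a space $X$. The \emph{zero locus} of $e$ is the space over $X$ whose fiber at $x$ consists of the paths from $0$ to $e(x)$.

\begin{defn}
A \emph{$k$-stage obstruction theory} for $(N,Q_\bullet)$ is a factorization
\[
N\setminus Q_J\to X_k\to\cdots\to X_1\to X_0=H
\]
in which $X_l$ is the zero locus of a section of $\Omega^\infty\cE_l$, for a fiberwise spectrum $\cE_l$ over $X_{l-1}$. It is \emph{principal} if every $\cE_l$ is pulled back from $H$. A problem is \emph{unobstructed} if it lifts to $X_k$.
\end{defn}

The classes $\chi$ and $\hat\chi$ come from one-stage theories. Parts (2) and (3) of Theorem \ref{C} come from obstruction theories, and those of part (2) are principal.

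\begin{bigthm}\label{D}
Fix $j,k\ge1$, $r_1,\dots,r_j\ge0$ and $p$. In each case below, and for all sufficiently large $n$, there is a problem $f$ with no solution, in which $N$ is closed and the $Q_i$ are spheres, having the stated property.
\begin{enumerate}
\item If $p\ge2+\mu+\Sigma$: the class $\chi(f)$ is zero.
\item If $p\ge2+(k+1)\Sigma$: the problem is unobstructed in every principal $k$-stage theory.
\item If $p\ge2+2^k\Sigma$: the problem is unobstructed in every $k$-stage theory.
\end{enumerate}
\end{bigthm}

By (1), a new invariant is needed to pass beyond \eqref{eq:KW}. By (2) and (3), the bounds $1+2\Sigma$, $1+(k+1)\Sigma$ and $1+2^k\Sigma$ are the best possible in terms of the codimensions. In particular, if every $Q_i$ has codimension two, then no fixed number of stable obstructions suffices, even for $p=2$.

\begin{rem}
We do not claim sharpness for each individual ambient dimension $n$. Nor do we identify the image of $\hat\chi(f)$ in $\pi_0M_J$ with $\chi(f)$; none of the results depends on such a comparison.
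\end{rem}

\subsection{Families of embeddings}
If $f$ is a family of embeddings parametrized by $\Delta^{j-1}$, one may ask for a solution through families of embeddings.

\begin{bigcor}[Multiple disjunction]\label{E}
Assume $n\ge4$ and $p\le1+\min(n-p-2,\Sigma)+\Sigma$. A family of embeddings $f$ has a solution through embeddings if and only if $\hat\chi(f)=0$.
\end{bigcor}

In \cite[Theorem D]{KW3} the minimum is $\min(n-p-2,\mu)$, and all codimensions are at least three.

\begin{rem}
The proof in \cite[\S5]{KW3} applies the Goodwillie tower of the identity to the cube $N\setminus Q_\bullet$ and truncates by total degree. We treat each $Q_i$ as a separate variable, and discard only what has high degree in \emph{every} variable.

Several ingredients are borrowed. Estimates by iterated joins are from \cite[\S1]{G3}, and are also used in \cite[\S5]{KW3}. Delooping a Taylor tower by a Blakers--Massey theorem is the method of \cite{ABFJ}. The step from degree $k-1$ to degree $2k-1$ is modeled on \cite{ADL}. The derivatives of the identity on a wedge are studied in \cite{AK}. Crossing loci of paths occur in \cite{G1} and \cite{Mu}.
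\end{rem}

\begin{out}
Section \ref{sec:lang} lists the results we quote. In Section \ref{sec:cubes} we attach a tower to a strongly cocartesian cube and state its properties as Theorem \ref{thm:cube}. Theorems \ref{A} and \ref{C} are deduced in Section \ref{sec:AC}, and Theorem \ref{thm:cube} is proved in Section \ref{sec:proof}. Section \ref{sec:geom} proves Theorem \ref{B} and describes the maps between the $M_T$. The last two sections prove Theorem \ref{D} and Corollary \ref{E}.
\end{out}

\section{Language}\label{sec:lang}

\subsection{Spaces and cubes}
We work in the $\infty$-categories of spaces and spectra, enlarging the universe when we form functor categories. Limits, colimits and fibers are the homotopy invariant ones. A map is $c$-connected if its fibers are $(c-1)$-connected; for spaces this is no condition when $c<0$. The \emph{gap map} of a cube goes from the initial vertex to the limit of the other vertices. The cube is \emph{$c$-cartesian} if the gap map is $c$-connected, and \emph{strongly cocartesian} if all its $2$-faces are pushouts. We use the following facts from \cite[\S1 and Theorem 2.3]{G2}.

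\begin{enumerate}
\item[(C1)] A strongly cocartesian cube whose edges at the initial vertex are $(\rho_a+1)$-connected is $(1+\sum_a\rho_a)$-cartesian.
\item[(C2)] If two composable maps of cubes are $c$-cartesian as cubes, so is their composite. A sequential colimit of $c$-cartesian cubes is $c$-cartesian.
\item[(C3)] A limit of $c$-connected maps, indexed by the nonempty subsets of $\{0,\dots,k\}$, is $(c-k)$-connected.
\end{enumerate}

Negative $\rho_a$ cause no difficulty in (C1), since any map between $c$-cartesian cubes is $(c-1)$-cartesian.

For an unbased space $F$, let $\sS F$ be the mapping cone of $F\to\ast$, based at the cone point. Its other pole is denoted by $e$. Put $\rs F=(\Sigma^\infty\sS F)[-1]$. For based $F$ this is naturally $\Sigma^\infty F$.

\subsection{Fiberwise spectra}
A fiberwise spectrum $\cE$ over $X$ is a functor from $X$ to spectra. Given $g\colon P\to X$, let $\Gamma(P;\cE)$ be the spectrum of sections along $g$. The lifts of $g$ to the zero locus of a section are the null-homotopies of the resulting point of $\Omega^\infty\Gamma(P;\cE)$. Poincar\'e duality (see \cite[\S2]{KW3} or \cite[Theorem 19.6.1]{MS}) says that smashing with the collapse map $S^0\to P^{-\tau_P}$ is an equivalence
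\begin{equation}\label{eq:PD}
\Gamma(P;\cE)\simeq\hocolim_{z\in P}\ S^{-\tau_z}\wedge\cE_{g(z)} .
\end{equation}

If $R\mapsto Z_R$ is a covariant cube of (fiberwise) spectra, then its total fiber is built from the $Z_R[-|R|]$. Likewise $\holim_{R\ne\emptyset}Z_R$ is built from the $Z_R[1-|R|]$ with $R\neq\emptyset$.

\subsection{Calculus}\label{sub:calc}
The references are \cite{G3} and, in the generality needed here, \cite[\S6.1]{L}. Let $\cC$ have finite colimits and a final object $B$. For a finite set $U$, let $Y*U$ be the coproduct under $Y$ of $U$ copies of $B$. For a functor $F$ from $\cC$ to spaces or spectra, put
\[
\sT_kF(Y)=\holim_{\emptyset\ne U\subset\{0,\dots,k\}}F(Y*U),\qquad
\sP_kF=\hocolim_a\,(\sT_k)^aF .
\]
Then $F\to\sP_kF$ is the universal map to a $k$-excisive functor. The operator $\sP_k$ commutes with finite limits, with $\Omega^\infty$, and with precomposition by functors that preserve pushouts and the final object. We call $F$ \emph{reduced} if $F(B)\simeq\ast$. For based $F$, the fiber of $\sP_kF\to\sP_{k-1}F$ is denoted by $\sD_kF$. It is \emph{$k$-homogeneous}: it is $k$-excisive and is annihilated by $\sP_{k-1}$. For the identity functor of based spaces,
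\begin{equation}\label{eq:id}
\sD_m(\mathrm{id})(X)\simeq\Omega^\infty(\partial_m\wedge_{h\fS_m}X^{\wedge m}),
\end{equation}
where $\partial_m$ is a wedge of $(m-1)!$ spheres of dimension $1-m$ \cite{J}, \cite[\S8]{G3}.

For functors of several variables, a superscript $i$ indicates the variable on which an operator acts. Operators in different variables commute. We write
\[
\sP^T_k=\prod_{i\in T}\sP^i_k,\qquad \sD_s=\prod_{i\in T}\sD^i_{s_i}.
\]
A functor that is $s_i$-excisive in the $i$-th variable for every $i$ is $(\sum s_i)$-excisive on the product category \cite[6.1.3.4]{L}.

Let $\cC_*$ be the category of pointed objects $B\to Y$. Let $\mathcal D$ be a category of diagrams of based spaces, and $\mathcal D'$ the corresponding category of diagrams of spectra. For $k\ge1$ we have the following \cite[6.1.2.9, 6.1.2.11]{L}; compare \cite[\S\S2, 4]{G3}.

\begin{enumerate}
\item[(H1)] $\Omega^\infty$ is an equivalence from $k$-homogeneous functors $\cC_*\to\mathcal D'$ to $k$-homogeneous functors $\cC_*\to\mathcal D$.
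\item[(H2)] Restriction is an equivalence from $k$-homogeneous functors $\cC\to\mathcal D'$ to $k$-homogeneous functors $\cC_*\to\mathcal D'$.
\end{enumerate}

An object of a product category is \emph{$T$-pointed} if its coordinates indexed by $T$ are pointed. Morphisms of such objects preserve the points.

\begin{lem}\label{lem:recog}
Let $F$ and $F'$ be spectrum valued functors of several variables. Suppose that both are $s_i$-homogeneous in the $i$-th variable, with $s_i\ge1$, for all $i$ in a nonempty set $T$. If $\Omega^\infty F\simeq\Omega^\infty F'$ as based functors of $T$-pointed objects, then $F\simeq F'$.
\end{lem}

\begin{proof}
One may absorb all variables but one into the target category. Applying (H1) in one variable of $T$ gives $F\simeq F'$ on $T$-pointed objects. Now apply (H2) to the variables of $T$, one at a time.
\end{proof}

\section{Strongly cocartesian cubes}\label{sec:cubes}

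Let $S\mapsto A_S$ be a strongly cocartesian cube of spaces, contravariant in $S\subset J$. Put $B_i=A_{J\setminus i}$, and assume that $A_J\to B_i$ is $(r_i+1)$-connected. Let $H=\holim_{S\subsetneq J}A_S$. A point $x\in H$ has coordinates $x_S\in A_S$ for $S\ne J$. Fix a nonempty set $I\subset J$.

\subsection{The fiber as a functor}
Let $\cC_i$ be the category of factorizations $A_J\to Y_i\to B_i$. It has finite colimits and the final object $B_i$, and $Y_i*U$ is the fiberwise join over $B_i$. For $Y=(Y_i)\in\prod_i\cC_i$, define $A_S(Y)$ to be the coproduct under $A_J$ of the $Y_i$ with $i\in S$ and the $B_i$ with $i\notin S$. The cube $A_\bullet(Y)$ is strongly cocartesian. At the initial object $O=(A_J,\dots,A_J)$ it is the given cube.

Put $H(Y)=\holim_{S\subsetneq J}A_S(Y)$. A point $x\in H=H(O)$ determines a point of each $H(Y)$, again called $x$. Define
\[
\Phi(x,Y)=\operatorname{fiber}_x\bigl(A_J(Y)\to H(Y)\bigr).
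\]
This is a functor of $x$ and $Y$ with values in unbased spaces. It is reduced in each $Y_i$, because $A_\bullet(Y)$ is constant in the $i$-th direction when $Y_i=B_i$.

\begin{defn}
For a functor $F$ of $Y$, set
\[
\Pi_kF=\holim_{\emptyset\ne T\subset I}\sP^T_kF .
\]
Let $H_k$ be the space over $H$ whose fiber at $x$ is $(\Pi_k\Phi)(x,O)$.
\end{defn}

Since $\Phi$ is reduced in each variable, $\Pi_0\Phi\simeq\ast$. We get a tower
\[
A_J\to\cdots\to H_2\to H_1\to H_0=H .
\]

\subsection{The coefficient spectra}
For $i\notin S$ let $F_{i,S}$ be the fiber of $A_{S\cup i}(Y)\to A_S(Y)$ at $x_S$. It depends only on $x$, on $Y_i$, and on the $Y_l$ with $l\in S$. As a functor of $Y_i$ it preserves the final object and pushouts, since base change of spaces preserves colimits. For a nonzero vector $s$ with support $T$, define
\[
L_s=\tfib_{S\subset J\setminus T}\ \partial_m\wedge_{h\fS_s}\bigwedge_{i\in T}(\rs F_{i,S})^{\wedge s_i}.
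\]
This functor is $s_i$-homogeneous in $Y_i$ for $i\in T$. It is reduced in $Y_l$ for $l\notin T$, because the displayed cube is constant in the $l$-th direction when $Y_l=B_l$. Its value at $O$ is a fiberwise spectrum over $H$, which we also call $L_s$.

\begin{thm}\label{thm:cube}
Let $k\ge1$.
\begin{enumerate}
\item The map $A_J\to H_k$ is $(1+\Sigma+k\Sigma_I)$-connected.
\item $H_k\to H_{k-1}$ is the zero locus of a section of the pullback of $\Omega^\infty\cE_k$, for a fiberwise spectrum $\cE_k$ over $H$. The latter is built from the $L_s[2-t]$ with $T\subset I$ and $\max s_i=k$. Moreover
\[
\cE_1\simeq\holim_{\emptyset\ne T\subset I}L_T[1].
\]
\item $H_{2k-1}\to H_{k-1}$ is the zero locus of a section of $\Omega^\infty\cE_k'$, for a fiberwise spectrum $\cE'_k$ over $H_{k-1}$. The latter is built from the pullbacks of the $L_s[2-t]$ with $T\subset I$ and $k\le\max s_i\le2k-1$.
\end{enumerate}
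\end{thm}

We prove this in Section \ref{sec:proof}.

\section{Proof of Theorems \ref{A} and \ref{C}}\label{sec:AC}

Take $A_S=N\setminus Q_S$. Since the $Q_i$ are disjoint, each $2$-face is the square of a cover by two open sets, so the cube is strongly cocartesian. By general position $A_J\to A_{J\setminus i}$ is $(r_i+1)$-connected.

\begin{lem}\label{lem:thom}
Along $f\colon P\to H$, we have $\Gamma(P;L_s[1])\simeq M_s$.
\end{lem}

\begin{proof}
For $S\subset J\setminus T$, let $E_s(S)\subset E_s$ be the open subspace where all the paths avoid $Q_S$. For $x=f(z)$, the point $f(z,w)$ in the definition of $E_s$ represents all of the corresponding $x_S$ compatibly.

Let $i\in T$. The space $N\setminus Q_S$ is obtained from $N\setminus Q_{S\cup i}$, up to homotopy, by attaching the disk bundle of $\nu_i$ along its sphere bundle. Take fibers over $x_S$. This identifies $\sS F_{i,S}$ with the Thom space of $\nu_i$ over the space of paths in $N\setminus Q_S$ from $x_S$ to $Q_i$, naturally in $S$ and $z$.

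A smash product of Thom spaces is the Thom space of the product bundle. Hence \eqref{eq:PD} and the definition of $W_m$ give
\[
\Gamma(P;L_s[1])\simeq\tfib_{S\subset J\setminus T}\ W_m\wedge_{h\fS_s}E_s(S)^{\xi_s}.
\]
The total fiber of a $(j-t)$-cube of spectra is its total cofiber shifted by $t-j$. The $E_s(S)$ with $S\ne\emptyset$ are the intersections of the members of an open cover of $E'_s$, so their homotopy colimit is $E'_s$. The right side is therefore $M_s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $\cL_k$ be the space of lifts of $f$ to $H_k$. Since $P$ is a $p$-dimensional complex, a $c$-connected map of spaces over $H$ induces a $(c-p)$-connected map on spaces of lifts. So (1) follows from Theorem \ref{thm:cube}(1).

Put $\bM_k=\Gamma(P;\cE_k)$, formed along $f$, and $\bM(g)=\Gamma(P;\cE'_k)$, formed along $g$. The functor $\Gamma(P;-)$ preserves limits and finite filtrations. Thus (2) and (3) follow from Theorem \ref{thm:cube} and Lemma \ref{lem:thom}. For $I=J$, applying $\Gamma(P;-)$ to the diagram $T\mapsto L_T[1]$ gives the diagram $T\mapsto M_T$, whose limit $\bM$ is $\bM_1$.
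\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Take $I=J$, and let $\hat\chi(f)$ be the class of the map $\ast=\cL_0\to\Omega^\infty\bM$. It vanishes exactly when $\cL_1$ is nonempty, which is the case if $f$ has a solution. If $p\le1+2\Sigma$, then $\cL(f)\to\cL_1$ is surjective on components by Theorem \ref{C}(1). This gives the converse.
\end{proof}

\section{Proof of Theorem \ref{thm:cube}}\label{sec:proof}

\subsection{The connectivity estimate}
The following proposition does not use the convergence of any Taylor tower. This is why codimension two is allowed.

\begin{prop}\label{prop:est}
Let $k\ge0$, and suppose that $Y_i\to B_i$ is $(\rho_i+1)$-connected for all $i$, with $\rho_i\ge-2$. Then $\Phi(x,Y)\to\Pi_k\Phi(x,Y)$ is $c(\rho)$-connected, where
\[
c(\rho)=1+\sum_{i\in J}\rho_i+k\sum_{i\in I}\rho_i .
\]
\end{prop}

\begin{proof}
We must show that the $I$-cube $T\mapsto\sP^T_k\Phi$ is $c(\rho)$-cartesian at $Y$.

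\smallskip\noindent\emph{Step 1.}
We first prove this with $\sT_k$ in place of $\sP_k$. For a family $U=(U_i)_{i\in I}$ of subsets of $\{0,\dots,k\}$, form $Y*U$ by replacing $Y_i$ with $Y_i*U_i$ for $i\in I$. Consider the cube
\begin{equation}\label{eq:big}
(S,U)\mapsto A_S(Y*U),
\end{equation}
and slice it according to the value of $S\cap I$. If $S\cap I$ omits some $i\in I$, the slice does not depend on $U_i$, and so it is cartesian.

The remaining slice, where $S\supset I$, contains the initial vertex. Its vertices are obtained from $A_J(Y)$ by attaching copies of $B_i$ along $Y_i$. There are $k+1$ copies available for each $i\in I$, and one for each $i\notin I$. This slice is strongly cocartesian, and (C1) shows that it is $c(\rho)$-cartesian. Because the other slices are cartesian, its gap map is also the gap map of \eqref{eq:big}.

The gap map of $U\mapsto\Phi(x,Y*U)$ is the base change of the gap map of \eqref{eq:big} along $x\colon\ast\to H(Y)$. It is therefore $c(\rho)$-connected. The poset of nonempty $U$ is the union of the upward closed subposets $\{U_i\ne\emptyset\}$, $i\in I$. Decomposing the limit along this cover identifies the map with the gap map $\theta$ of the $I$-cube
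\[
T\mapsto\Bigl(\prod_{i\in T}\sT_k^i\Bigr)\Phi .
\]

\noindent\emph{Step 2.}
For $a\in\mathbb N^I$ put $\sT^a=\prod_i(\sT^i_k)^{a_i}$. The functors $\sT^a\Phi$ form a grid indexed by $\mathbb N^I$. By the symmetry of the join, the unit cube with initial vertex $a$ is equivalent to $\sT^a$ applied to the unit cube at $0$. Its gap map is thus $\sT^a\theta$.

Joining $Y_i$ with a nonempty set raises $\rho_i$ by one. For $i\in I$ this raises $c(\rho)$ by $k+1$, while the limit defining $\sT^i_k$ costs at most $k$, by (C3). By induction on $a$, every unit cube is $c(\rho)$-cartesian at $Y$. Pasting these cubes with (C2), we find that the cube formed by the corners of $\{0,\dots,b\}^I$ is $c(\rho)$-cartesian for each $b$. Its colimit as $b\to\infty$ is $T\mapsto\sP^T_k\Phi$.
\end{proof}

At $Y=O$ this is Theorem \ref{thm:cube}(1).

Say that a natural map has \emph{slope $d$} in $Y_i$ if the following holds for each value of the other variables. There is a constant $b$ such that the map is $(d\rho-b)$-connected whenever $Y_i\to B_i$ is $\rho$-connected and $\rho\ge b$. The next lemma is Goodwillie's \cite[\S1]{G3}.

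\begin{lem}\label{lem:slope}
If $\theta$ has slope $k+1$ in $Y_i$, then $\sP^i_k\theta$ is an equivalence.
\end{lem}

\begin{proof}
Every map is $(-1)$-connected. So by (C3), for large $a$ the map $(\sT^i_k)^a\theta$ is $((k+1)(a-1)-b-ka)$-connected at any $Y_i$. This number tends to infinity with $a$.
\end{proof}

\subsection{The layers}
If a space valued functor is reduced in a pointed variable, then its space of natural basepoints is contractible: the limit over that variable is the value at the zero object. So for nonempty $T$, the functors $\Phi$ and $\Pi_k\Phi$ are canonically based on $T$-pointed objects.

\begin{prop}\label{prop:layers}
Let $s$ have support $T\ne\emptyset$. On $T$-pointed objects, $\sD_s\Phi\simeq\Omega^\infty L_s$, naturally in $x$ and in all the $Y_i$.
\end{prop}

\begin{proof}
Let $Y^0$ be obtained from $Y$ by replacing $Y_i$ with $B_i$ for $i\in T$. The cube $A_\bullet(Y^0)$ is cartesian, so $x$ lifts uniquely to $A_J(Y^0)$. The map $Y^0\to Y$ then makes $A_\bullet(Y)$ a based cube, with total fiber $\Phi$.

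For $S\subset J\setminus T$ and $R\subset T$, the space $A_{S\cup R}(Y)$ is the fiberwise wedge over $A_S(Y)$ of the $A_{S\cup i}(Y)$ with $i\in R$. Its fiber at $x_S$ is $\bigvee_{i\in R}F_{i,S}$. A constant $T$-cube has contractible total fiber, so
\[
\Phi\simeq\tfib_{S\subset J\setminus T}\ \tfib_{R\subset T}\ \bigvee_{i\in R}F_{i,S}.
\]
The operator $\sD_s$ commutes with total fibers. It annihilates the terms with $R\ne T$, which are constant in some variable of $T$. It also commutes with substitution of the $F_{i,S}$, as these preserve pushouts and the final object. It remains to show that the functor $\omega((X_i)_{i\in T})=\bigvee X_i$ of based spaces satisfies
\begin{equation}\label{eq:wedge}
\sD_s\omega\simeq\Omega^\infty\Bigl(\partial_m\wedge_{h\fS_s}\bigwedge_iX_i^{\wedge s_i}\Bigr).
\end{equation}

Regarded as a functor on the product category, $\omega$ has $m$-excisive approximation $\sP_m(\mathrm{id})\circ\omega$. A functor that is $s_i$-excisive in each $X_i$ is $m$-excisive. By the universal properties, $\omega\to\sP_m(\mathrm{id})\circ\omega$ becomes an equivalence under $\prod_i\sP^i_{s_i}$, and hence under $\sD_s$.

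The target has a finite tower whose layers are given by \eqref{eq:id}. Expand the smash powers of the wedge. The $l$-th layer becomes the product of the functors
\[
\Omega^\infty\Bigl(\partial_l\wedge_{h\fS_{s'}}\bigwedge_iX_i^{\wedge s'_i}\Bigr),\qquad \sum_i s'_i=l .
\]
Such a factor is $s_i'$-homogeneous in $X_i$, or constant in $X_i$ if $s_i'=0$. Therefore $\sD_s$ preserves the factor with $s'=s$ and annihilates the others. This proves \eqref{eq:wedge}.
\end{proof}

\subsection{Delooping}
If $F$ is $k$-excisive in some variable $i\in I$, then the cube $T\mapsto\sP^T_kF$ is constant in the $i$-th direction, and so $F\simeq\Pi_kF$. The same conclusion holds for finite limits of such functors, since $\Pi_k$ preserves finite limits. In particular it holds for $\Pi_l\Phi$ when $l\le k$.

For arbitrary $F$, apply this to $\sP^i_kF$. It shows that $F\to\Pi_kF$ becomes an equivalence under $\sP^i_k$ for each $i\in I$, and hence under $\Pi_k$. Consequently, for $k'\ge k$,
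\begin{equation}\label{eq:idem}
\Pi_{k'}\bigl(\Phi\to\Pi_{k-1}\Phi\bigr)\ \simeq\ \bigl(\Pi_{k'}\Phi\to\Pi_{k-1}\Phi\bigr),
\end{equation}
where the right side is the map in the tower.

\begin{proof}[Proof of Theorem \ref{thm:cube}(2) and (3)]
In each case we define an integer $k'$ and a spectrum valued functor $G$.

For (2), put $k'=k$, and let $G$ be the suspension spectrum of the mapping cone of $\Phi\to\Pi_{k-1}\Phi$.

For (3), put $k'=2k-1$, and replace the parameter $x\in H$ by a point $y\in H_{k-1}$ above it. Since $O$ is initial, $y$ gives a natural point of $\Pi_{k-1}\Phi$. Let $\Phi'$ be the fiber of $\Phi\to\Pi_{k-1}\Phi$ at $y$, and put $G=\Sigma^\infty\sS\Phi'$.

In the two cases we have the respective commutative squares
\begin{equation}\label{eq:squares}
\begin{CD}
\Phi @>>> \Pi_{k-1}\Phi\\
@VVV @VVV\\
\ast @>0>> \Omega^\infty G
\end{CD}
\qquad\qquad
\begin{CD}
\Phi' @>>> \ast\\
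@VVV @VVeV\\
\ast @>0>> \Omega^\infty G .
\end{CD}
\end{equation}
Fix $i\in I$, and measure slopes in $Y_i$. By Proposition \ref{prop:est}, the map $\Phi\to\ast$ has slope $1$ and the map $\Phi\to\Pi_{k-1}\Phi$ has slope $k$. Hence $\Phi'\to\ast$ and $G\to0$ have slope $k$.

Before stabilization the squares are pushouts, and by (C1) their gap maps have slopes $k+1$ and $2k$ respectively. By the Freudenthal theorem, stabilization of the lower right corner has slope $2k\ge k+1$. So in both cases the gap map of \eqref{eq:squares} has slope $k'+1$. By Lemma \ref{lem:slope} the square becomes cartesian under $\sP^i_{k'}$ for every $i\in I$, and hence under $\Pi_{k'}$.

Now use \eqref{eq:idem} and evaluate at $O$. We find that $H_{k'}\to H_{k-1}$ is the zero locus of a section of $\Omega^\infty(\Pi_{k'}G)(O)$. The fiberwise spectrum $(\Pi_{k'}G)(O)$ is our $\cE_k$ in case (2), where it depends only on $x$, and our $\cE'_k$ in case (3).

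It remains to analyze $\Pi_{k'}G$. It is built from the $(\sP^T_{k'}G)[1-|T|]$ with $\emptyset\ne T\subset I$. Lemma \ref{lem:slope} gives $\sP^i_{k-1}G\simeq0$ for $i\in I$. Hence $\sP^T_{k'}G$ is built from the $\sD_sG$, where $s$ has support $T$ and $k\le s_i\le k'$ for $i\in T$.

Fix such an $s$, and restrict to $T$-pointed objects. In both cases let $\Phi'$ denote the fiber of $\Phi\to\Pi_{k-1}\Phi$ at the canonical basepoint. By uniqueness of basepoints this agrees with the earlier definition in case (3). Thus
\[
\Phi'\simeq\tfib_{R\subset I}\sP^R_{k-1}\Phi .
\]
The square \eqref{eq:squares} gives a map $\Phi'\to\Omega^{\infty+1}G$. It becomes an equivalence under $\sP^T_{k'}$, and so under $\sD_s$. If $R$ meets $T$, then $\sD_s\sP^R_{k-1}\Phi$ is contractible, because $s_i\ge k$ on $T$. Proposition \ref{prop:layers} now gives
\[
\Omega^{\infty+1}\sD_sG\simeq\tfib_{R\subset I\setminus T}\sP^R_{k-1}\sD_s\Phi\simeq\Omega^\infty\tfib_{R\subset I\setminus T}\sP^R_{k-1}L_s .
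\]
By Lemma \ref{lem:recog} we have, on all objects,
\begin{equation}\label{eq:DG}
\sD_sG\simeq\tfib_{R\subset I\setminus T}\sP^R_{k-1}L_s[1].
\end{equation}

The functor $L_s$ is reduced in the variables of $R$. So $\sP^R_{k-1}L_s$ is built from the $\sD_{s'}L_s$, where $s'$ has support $R$ and all $s'_i\le k-1$. On $(T\cup R)$-pointed objects, Proposition \ref{prop:layers} gives
\[
\Omega^\infty\sD_{s'}L_s\simeq\sD_{s+s'}\Phi\simeq\Omega^\infty L_{s+s'}.
\]
Hence $\sD_{s'}L_s\simeq L_{s+s'}$ by Lemma \ref{lem:recog}.

Collecting the shifts, we see that $\Pi_{k'}G$ is built from the spectra
\[
L_{s+s'}[2-|T|-|R|].
\]
Each vector supported in $I$ whose largest entry lies between $k$ and $k'$ is uniquely of the form $s+s'$: the entries that are at least $k$ make up $s$. Its support has $|T|+|R|$ elements. This gives the asserted filtrations.

Finally, let $k=k'=1$. Then $\sP^T_1G$ consists of a single layer, and the terms of \eqref{eq:DG} with $R\ne\emptyset$ vanish. So $\sP^T_1G\simeq L_T[1]$, which is the formula for $\cE_1$.
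\end{proof}

\begin{rem}\label{rem:one}
For $k=1$ the functor $G=\Sigma^\infty\sS\Phi$ and its point $e$ do not depend on $I$. The first obstruction for any $I$ is therefore the image of $\hat\chi(f)$ under restriction of the homotopy limit. Also, the map $L_T[1]\to L_{T\cup i}[1]$ in the diagram is the approximation $\sP^i_1$ of its source.
\end{rem}

\section{Transversality}\label{sec:geom}

We return to $A_S=N\setminus Q_S$.

\begin{proof}[Proof of Theorem \ref{B}]
Take $I=\{i\}$. By Theorem \ref{C}(1) and Remark \ref{rem:one}, it suffices to show that $\cL_1$ is nonempty exactly when $\chi_i(f)=0$.

Put $J_i=J\setminus i$ and $F_S=F_{i,S}$ for $S\subset J_i$. The coordinates $x_{S\cup i}$ define a point $y\in\holim_{S\subsetneq J_i}F_S$, and $\Phi$ is the fiber at $y$ of the gap map of $F_\bullet$. Let $Z_S=\Omega^\infty\Sigma^\infty\sS F_S$. A point of $F_S$ determines a path in $Z_S$ from $0$ to $e$. The resulting map from $F_S$ to the space of such paths has slope $2$ in $Y_i$, by the Freudenthal theorem, and its target is $1$-excisive. So it is the map $F_S\to\sP^i_1F_S$.

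In particular $y$ gives compatible null-homotopies of $e$ for $S\subsetneq J_i$, and hence a point
\[
(e,y)\in\tfib Z_\bullet=\Omega^\infty L_i[1].
\]
Since $\sP_1^i$ preserves finite limits, $\sP^i_1\Phi$ is the space of null-homotopies of $e\in Z_{J_i}$ compatible with these. That is the space of null-homotopies of $(e,y)$. Thus $\cL_1\ne\emptyset$ if and only if the section $(e,y)$ represents zero in $\pi_0\Gamma(P;L_i[1])$.

We now compute this section at $Y=O$ and $x=f(z)$. Let $\mathcal P_S$ be the contractible space of paths in $N\setminus Q_S$ starting at the image of the $i$-th vertex. Then $F_S\subset\mathcal P_S$ consists of the paths ending outside $Q_i$, and $\sS F_S$ is the mapping cone of this inclusion.

Regard $\Delta^{j-1}$ as the cone from the $i$-th vertex on the face $w_i=0$. A point in the total fiber of a based $J_i$-cube of inclusions is then a map out of $\Delta^{j-1}$ with two properties. It sends the face $\{w_l=0 \text{ for } l\in S\}$ into the $S$-th space, and it sends the face $w_i=0$ to the basepoint.

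The map $w\mapsto\gamma_{z,w}$ has the first property for the cube $\mathcal P_\bullet$, and its restriction to the face $w_i=0$ is $y$. Choose a tubular neighborhood of $Q_i$ that is missed by $f$ on this face and by the other $Q_l$. Under the identification of $\sS F_S$ with a Thom space in Lemma \ref{lem:thom}, the point $(e,y)$ is therefore $w\mapsto\gamma_{z,w}$ followed by the collapse at the end of the path.

Embed $P$ in $\mathbb R^d$ with normal bundle $\nu_P$. The equivalence of Lemma \ref{lem:thom} smashes our section with the collapse map of $P$ and passes to the total cofiber. The result is a stable map
\[
S^d\wedge(\Delta^{j-1}/\partial\Delta^{j-1})\to(E_i,E_i')^{\nu_P\oplus\nu_i}.
\]
By the description just given, it is the Pontryagin--Thom map of $V_i\subset\mathbb R^d\times\Delta^{j-1}$, with the reference map $(z,w)\mapsto(z,\gamma_{z,w})$. So it represents $\chi_i(f)$.
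\end{proof}

Next we describe the edges of the diagram in Theorem \ref{A}. Let $l\in T$ and $i\notin T$, and use the same $w$ to define $E_T$ and $E_{T\cup i}$. The $l$-th path $\gamma_l$ of a point of $E_T$ has both ends outside $Q_i$. Collapsing onto a tubular neighborhood of $Q_i$ at $\gamma_l(u)$, for $u\in[0,1]$, gives the \emph{crossing map}
\[
\kappa_l\colon(E_T,E_T')^{\xi_T}[1]\to(E_{T\cup i},E'_{T\cup i})^{\xi_{T\cup i}} .
\]
On bordism, it takes a manifold $V$ over $E_T$ to the transverse locus in $V\times[0,1]$ where $\gamma_l(u)\in Q_i$. The new path is $\gamma_l|_{[0,u]}$.

\begin{prop}\label{prop:cross}
There is an equivalence
\[
M_{T\cup i}\simeq\prod_{l\in T}W_t\wedge(E_{T\cup i},E'_{T\cup i})^{\xi_{T\cup i}}[t-j-1]
\]
under which $M_T\to M_{T\cup i}$ has components $W_t\wedge\kappa_l$.
\end{prop}

\begin{proof}
By Remark \ref{rem:one} we must linearize $L_T$ in $Y_i$, with the other variables at their initial values. For $S\subset J\setminus T$, let $X_S$ be the space of families $(\gamma_l)_{l\in T}$ of paths in $A_S(Y)$ from $x_S$ to $Q_l$. Let $\nu$ be the sum of the $\nu_l$. As in Lemma \ref{lem:thom}, $L_T[1]\simeq W_t\wedge\tfib_S X_S^\nu$.

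Suppose $i\notin S$. Then $X_S$ is independent of $Y_i$. The fiber of $X_{S\cup i}\to X_S$ at $(\gamma_l)$ is $\prod_l\Lambda_l$, where $\Lambda_l$ is the space of paths in $F_{i,S}$ between the points defined by $x_{S\cup i}$ and by $\gamma_l$. Hence the fiber of $X_{S\cup i}^\nu\to X_S^\nu$ is the colimit over $X_S$ of $S^\nu\wedge\rs\prod_l\Lambda_l$.

The projections and the evaluation maps $\sS\Lambda_l\to F_{i,S}$ give
\[
\rs\prod_l\Lambda_l\to\prod_l\rs\Lambda_l\to\prod_l(\Sigma^\infty\sS F_{i,S})[-2].
\]
Both maps have slope $2$, uniformly over $X_S$: the first by the stable splitting of a product, the second by the Freudenthal theorem. The last term is $1$-excisive in $Y_i$. By Lemma \ref{lem:slope}, the linearization of the fiber of $X_{S\cup i}^\nu\to X_S^\nu$ is the induced map to $\prod_lX_S^\nu\wedge\sS F_{i,S}[-2]$.

At $Y=O$, its $l$-th component is induced by the map of pairs
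\[
([0,1],\{0,1\})\times(X_S,X_{S\cup i})\to X_S\times(\mathcal P_S,F_{i,S}),\qquad(u,\gamma)\mapsto(\gamma,\gamma_l|_{[0,u]}),
\]
where $\mathcal P_S$ is the space of paths in $N\setminus Q_S$ starting at $x_S$. Taking total fibers over $S$ and applying \eqref{eq:PD} turns this into $\kappa_l$.
\end{proof}

\section{Proof of Theorem \ref{D}}

It is enough to treat the least value $p_0$ of $p$ in each case, with $P=S^{p_0}$. For larger $p$, compose with the projection $S^{p_0}\times S^{p-p_0}\to S^{p_0}$. The obstructions still vanish, and a solution would restrict to a solution on $S^{p_0}$. So let $p=p_0$, and note that $p\ge2$.

\subsection{Whitehead products}
For $d\ge1$ consider the based cube
\[
K_S=\bigvee_{c=1}^dS^1\ \vee\ \bigvee_{i\in S}S^{r_i+1}\ \vee\ \bigvee_{i\notin S}D^{r_i+2}.
\]
Let $\Psi$ be its total fiber. The cube is equivalent to a cube of projections between wedges, and these have compatible sections. So in positive degrees $\pi_*\Psi$ is the subgroup of $\pi_*K_J$ consisting of the classes that die in every $K_{J\setminus i}$.

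Let $b_c\in\pi_1K_J$ and $a_i\in\pi_{r_i+1}K_J$ be the classes of the wedge summands. Brackets denote Whitehead products, including those that involve $\pi_1$. Put
\[
u=[a_1,[a_2,\dots,a_j]],\qquad v_c=[b_c,u]\in\pi_{1+\Sigma}\Psi ,
\]
where $u=a_1$ if $j=1$. In the three cases of the theorem we define $\alpha\in\pi_{p-1}\Psi$ as follows.
\begin{enumerate}
\item $d=1$ and $\alpha=[a_i,v_1]$, where $r_i=\mu$.
\item $d=k+1$ and $\alpha=[v_1,[v_2,\dots,v_d]]$.
\item $d=2^k$, and $\alpha$ is the bracket of $v_1,\dots,v_d$ arranged as a complete binary tree of depth $k$.
\end{enumerate}

\begin{lem}\label{lem:magnus}
In $\pi_{p-1}K_J$, a product of $\pi_1$-translates of $\alpha^{\pm1}$ with nonzero exponent sum is nontrivial.
\end{lem}

\begin{proof}
We use a Magnus expansion. The Pontryagin algebra $H_*(\Omega K_J;\mathbb Q)$ is the free product of those of the wedge summands, as one sees by applying the Bott--Samelson theorem to the universal cover. A circle contributes a Laurent polynomial algebra, and a higher sphere a polynomial algebra. Map this free product to the algebra of power series in noncommuting variables $\mathsf x_i,\mathsf y_c$ corresponding to $a_i,b_c$. A polynomial generator goes to its variable, and a Laurent generator to one plus its variable.

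For a homotopy class $\beta$ of $K_J$, let $h(\beta)$ be the image of the reduced Hurewicz class of its adjoint. For $\beta\in\pi_1$ this means the image of $\beta-1$. Write $\beta\sim B$ if $B$ is homogeneous of some positive word length and $h(\beta)-B$ involves only longer words.

The fundamental group acts through conjugation by series with constant term $1$. The function $h$ is additive, except that on $\pi_1$ there is the further term $h(\beta)h(\beta')$. So if $\alpha\sim B$, a product $\beta$ of translates with exponent sum $\varepsilon$ satisfies $\beta\sim\varepsilon B$. It suffices to find such a $B$ that is nonzero.

If $\beta\sim B$ and $\beta'\sim B'$, then $[\beta,\beta']\sim\pm BB'\pm B'B$. This is Samelson's formula when both classes have degree at least two, and otherwise it follows by expanding a conjugate or a commutator. Applying it repeatedly gives $\alpha\sim B$ for an explicit $B$. Put $\mathsf x=\mathsf x_1\cdots\mathsf x_j$. In case (1), the word $\mathsf y_1\mathsf x\,\mathsf x_i$ arises exactly once in the expansion of $B$. In cases (2) and (3), the same is true of $\mathsf y_1\mathsf x\,\mathsf y_2\mathsf x\cdots\mathsf y_d\mathsf x$. So $B\ne0$.
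\end{proof}

\subsection{The manifolds}
Let $N_0$ be the connected sum of $d$ copies of $S^1\times S^{n-1}$. Let the $Q_i$ be standard spheres of codimension $r_i+2$ in disjoint balls of $N_0$. The $d$ circles and normal disks of the $Q_i$, joined to a basepoint, give a map of cubes $K_\bullet\to N_0\setminus Q_\bullet$. Its connectivity at each vertex tends to infinity with $n$.

For large $n$, represent $\alpha$ by an embedded $(p-1)$-sphere in $N_0\setminus Q_J$ that misses the image of $K_\emptyset$. It is null-homotopic in $N_0$, so its normal bundle is trivial. Let $N$ be the result of surgery on it. In degrees small compared with $n$, the surgery has the effect of attaching a $p$-cell. So we obtain a map of cubes
\begin{equation}\label{eq:model}
K_\bullet\cup_\alpha e^p\to N\setminus Q_\bullet
\end{equation}
which is $(p+1)$-connected at each vertex when $n$ is large.

Put $H(K)=\holim_{S\subsetneq J}K_S$, so that $\pi_{p-1}\Psi=\pi_p(H(K),K_J)$. Represent $\alpha$ by a disk in $H(K)$ with boundary in $K_J$, and cap it off with the cell $e^p$. This defines a map from $S^p$ to $\holim_{S\subsetneq J}(K_S\cup e^p)$, and hence a problem
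\[
f\colon S^p\to H .
\]
Its class in $\pi_p(H,N\setminus Q_J)$ is the image of $\alpha$. Its underlying map to $K_\emptyset\cup e^p$ has degree $\pm1$ on $e^p$.

Suppose that $f$ had a solution. By the connectivity of \eqref{eq:model}, there would be a map $S^p\to K_J\cup e^p$ of degree $\pm1$ on $e^p$. The group $\pi_p(K_J\cup e^p,K_J)$ is generated by the translates of the characteristic map. The class of our sphere would be a product of these and their inverses, with exponent sum $\pm1$ and trivial boundary. This contradicts Lemma \ref{lem:magnus}. Hence $f$ has no solution.

\subsection{Vanishing of the obstructions}
\emph{Case (1).} Let $C$ be the pushout of $N\leftarrow N\setminus Q_J\to H$, a retractive space over $N$. By its definition in \cite[\S\S3, 4]{KW3}, the class $\chi(f)$ is obtained from the fiberwise homotopy class of $P\to H\to C$, by composing with a map of retractive spaces and applying duality. So it suffices to show that $P\to C$ is fiberwise null.

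In $\pi_p(H(K),K_J)$, the class $\alpha$ is, up to sign, the relative Whitehead product \cite{BM} of $a_i\in\pi_*K_J$ with $v_1\in\pi_*(H(K),K_J)$. Indeed, the two have the same boundary, and the boundary map is injective. (If $r_i=0$, the product is the difference between $a_i\cdot v_1$ and $v_1$.)

Since $a_i$ dies in $N$, naturality shows that $\alpha$ dies in $\pi_p(C,N)$. Therefore $S^p\to C$ is homotopic to its composite with $C\to N\to C$. As sections over $S^p$, these two maps differ by a class in $\pi_p$ of the fiber of $C\to N$. That group injects into $\pi_pC$, because $C\to N$ has a section. So the difference is zero, and $\chi(f)=0$.

\smallskip\noindent
\emph{Cases (2) and (3).} Let $X_k\to\cdots\to X_0=H$ be an obstruction theory, and let $\Psi_l$ be the fiber of $X_l\to H$ at the basepoint. There are compatible based maps $\Psi\to\Psi_l$. The boundary of $[f]$ in $\pi_{p-1}\Psi_k$ is the image of $\alpha$. So $f$ is unobstructed if $\alpha$ dies in $\Psi_k$.

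Suppose that the theory is principal. Then $\Psi_l$ is the fiber of a map from $\Psi_{l-1}$ to an infinite loop space $Z$. A class of $\Psi_l$ that dies in $\Psi_{l-1}$ comes from $\Omega Z$. Its Whitehead product with any class is trivial, because the action $\Omega Z\times\Psi_l\to\Psi_l$ extends the map on the wedge. Starting from $\Psi_0=\ast$, induction shows that an iterated bracket $[v_{c_0},[v_{c_1},\dots,v_{c_l}]]$ dies in $\Psi_l$. This settles (2).

For a general theory, the fiber of $\Psi_l\to\Psi_{l-1}$ through the basepoint is still a loop space, and all Whitehead products vanish in it. So if two classes of $\Psi_l$ both die in $\Psi_{l-1}$, their product is trivial. By induction, a bracket shaped as a complete binary tree of depth $l$ dies in $\Psi_l$. This settles (3). \qed

\section{Multiple disjunction}

\begin{proof}[Proof of Corollary \ref{E}]
Goodwillie and Klein \cite[Theorem E]{GK} prove that the $(j+1)$-cube
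\[
\operatorname{Emb}(P,N\setminus Q_\bullet)\to\operatorname{Map}(P,N\setminus Q_\bullet)
\]
is $(n-2p-1+\Sigma)$-cartesian, with one possible exception in which $n=3$. Our hypothesis makes this number nonnegative, so the gap map is surjective on components. A family of embeddings $f$, together with a solution through maps, is a point of its target. Hence $f$ has a solution through embeddings if and only if it has one through maps. Since $p\le1+2\Sigma$, Theorem \ref{A} applies.
\end{proof}

\begin{thebibliography}{ABFJ}

\bibitem[ABFJ]{ABFJ} M.~Anel, G.~Biedermann, E.~Finster and A.~Joyal, \emph{Goodwillie's calculus of functors and higher topos theory}, J. Topol. \textbf{11} (2018), 1100--1132.

\bibitem[ADL]{ADL} G.~Arone, W.~G.~Dwyer and K.~Lesh, \emph{Loop structures in Taylor towers}, Algebr. Geom. Topol. \textbf{8} (2008), 173--210.

\bibitem[AK]{AK} G.~Arone and M.~Kankaanrinta, \emph{The homology of certain subgroups of the symmetric group with coefficients in $\mathrm{Lie}(n)$}, J. Pure Appl. Algebra \textbf{127} (1998), 1--14.

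\bibitem[BM]{BM} A.~L.~Blakers and W.~S.~Massey, \emph{Products in homotopy theory}, Ann. of Math. \textbf{58} (1953), 295--324.

\bibitem[G1]{G1} T.~G.~Goodwillie, \emph{Calculus I: The first derivative of pseudoisotopy theory}, K-Theory \textbf{4} (1990), 1--27.

\bibitem[G2]{G2} T.~G.~Goodwillie, \emph{Calculus II: Analytic functors}, K-Theory \textbf{5} (1992), 295--332.

\bibitem[G3]{G3} T.~G.~Goodwillie, \emph{Calculus III: Taylor series}, Geom. Topol. \textbf{7} (2003), 645--711.

\bibitem[GK]{GK} T.~G.~Goodwillie and J.~R.~Klein, \emph{Multiple disjunction for spaces of smooth embeddings}, J. Topol. \textbf{8} (2015), 651--674.

\bibitem[HQ]{HQ} A.~Hatcher and F.~Quinn, \emph{Bordism invariants of intersections of submanifolds}, Trans. Amer. Math. Soc. \textbf{200} (1974), 327--344.

\bibitem[J]{J} B.~Johnson, \emph{The derivatives of homotopy theory}, Trans. Amer. Math. Soc. \textbf{347} (1995), 1295--1321.

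\bibitem[KW1]{KW1} J.~R.~Klein and B.~Williams, \emph{Homotopical intersection theory, I}, Geom. Topol. \textbf{11} (2007), 939--977.

\bibitem[KW3]{KW3} J.~R.~Klein and B.~Williams, \emph{Homotopical intersection theory, III: Multirelative intersection problems}, Algebr. Geom. Topol. \textbf{19} (2019), 1079--1134; arXiv:1212.4420.

\bibitem[L]{L} J.~Lurie, \emph{Higher Algebra}, 2017.

\bibitem[MS]{MS} J.~P.~May and J.~Sigurdsson, \emph{Parametrized Homotopy Theory}, Math. Surveys Monogr. \textbf{132}, Amer. Math. Soc., 2006.

\bibitem[Mu]{Mu} B.~A.~Munson, \emph{Derivatives of the identity and generalizations of Milnor's invariants}, J. Topol. \textbf{4} (2011), 383--405.

\end{thebibliography}

\end{document}
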